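\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathbb I}
\newcommand\FF{\mathbb F}
\newcommand\m{\mathfrak m}
\newcommand\MM{\mathfrak M}
\newcommand\Mb{\overline M}
\newcommand\Xb{\overline X}
\newcommand\udot{^\bullet}
\newcommand\To{\longrightarrow}
\newcommand\ip{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rank}

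\begin{document}

\title[Reduced obstruction theories on surfaces]{Reduced obstruction theories for curves on surfaces: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kool and Thomas that moduli spaces of stable maps and stable pairs, on a surface and on its completed canonical bundle, carry \emph{reduced} perfect obstruction theories.

For stable maps the proof is an integration by parts followed by the residue theorem. For stable pairs it is a reduction to line bundles. It needs no twistor family, no de Rham cohomology in families and no derived geometry, and the map to the cotangent complex that it produces is canonical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $S$ be a smooth complex projective surface and $\beta\in H^2(S,\Z)$ a class of type $(1,1)$. When $S$ has holomorphic 2-forms, the usual obstruction spaces for curves in class $\beta$ are often so large that the virtual cycle vanishes.

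The cause is visible for a divisor $C\subset S$. Its obstruction space has a semi-regularity map $H^1(\O_C(C))\to H^2(\O_S)$, which sends an obstruction to deforming $C$ to the obstruction to deforming $\O_S(C)$. The latter is zero because $\Pic(S)$ is smooth. One therefore wants to replace the obstruction space by the kernel of this map. To do so for stable maps and stable pairs one has to prove that semi-regularity kills \emph{all} obstructions, over arbitrary square zero extensions.\footnote{For a reduced \emph{cycle} alone, curvilinear extensions suffice, by the cosection method of Kiem and Li \cite{KL}. That method does not by itself give an obstruction theory.}

Kool and Thomas \cite{KT} proved this by putting $S$ in an algebraic twistor family. They use Bloch's de Rham cycle classes \cite{Blo} to confine the curves to the central fibre, and then compare the relative and absolute obstruction theories; see also \cite{MPT, BKP}. Other approaches use derived determinants and derived zero loci \cite{STV, Sch, JL}, cyclic homology \cite{Pri}, $L_\infty$ morphisms \cite{BLM} or shifted differential forms \cite{KP}. Several of these go far beyond surfaces. Our aim is to show that the theorem of \cite{KT} follows directly from the definitions of the \emph{unreduced} theories.

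\subsection*{Our results}\ \smallskip

\noindent\textbf{Surfaces.}
We construct the reduced perfect obstruction theory for stable pairs on $S$ if
\begin{equation}\label{c1}
H^2(\O_S(C))=0\ \text{ for each effective divisor $C$ in class }\beta,
\end{equation}
and for stable maps to $S$ if
\begin{equation}\label{c2}
\cup\,\beta\colon H^1(T_S)\To H^2(\O_S)\ \text{ is onto}.
\end{equation}

\noindent\textbf{Threefolds.}
Under Condition \eqref{c2} we do the same for stable maps and stable pairs on $\Xb=\PP(K_S\oplus\O_S)$.

These four statements are Theorems \ref{GW} and \ref{PT} below. Together they are the main theorem of \cite{KT}, namely Theorems 2.4, 2.6 and 2.7 there and the existence result of the Appendix with Panov. The hypotheses and the complexes are the same as in \cite{KT}. Our map to the cotangent complex is moreover characterised as the unique factorisation of the unreduced one, whereas theirs is built from a choice of twistor family. We do not revisit their application to Severi degrees or their description of the space of pairs as a zero locus.
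\medskip

\noindent\textbf{Method.}
Take a stable map over an Artinian base, and a 2-form $\theta$ on the target. Once finitely many points are deleted from the curve, the map extends over any thickening of the base. Integrating local primitives of $\theta$ around the deleted points gives a function $W$ on the thickening. One variation formula, used twice, shows that $W$ computes the pairing of $\theta$ with the obstruction and that $W=0$. Multiple covers and contracted components need no special treatment.

For stable pairs, the image of the obstruction under semi-regularity depends only on a class in K-theory. As $\Xb$ is a $\PP^1$-bundle over a surface, this reduces us to the smoothness of $\Pic(S)$.

The ingredients have a history. Each summand of $W$ is the symplectic action of a loop, studied in this infinitesimal setting by Kapranov and Vasserot \cite{KV}. The principle that closed forms kill obstructions goes back to \cite{Blo}; for smooth domains see \cite{Cle, Iac}. Nishinou \cite{Nis} computes obstructions for maps from curves to surfaces by residues. The identity $W=0$ is an elementary counterpart of the ``closed cosections'' that Kiem and Park \cite{KP} obtain from derived geometry. The use of the determinant is due to Mukai and Artamkin \cite{Muk, Art}, and K-theory is central to \cite{Pri}. The arguments for the surjectivity of semi-regularity are the known ones \cite{BuF, MPT, KT}, included for completeness. Our contribution is the proofs of Lemmas \ref{residue} and \ref{traces}.
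\medskip

\noindent\textbf{Organisation.}
Section \ref{crit} reduces the problem to two conditions. They are checked for stable maps in Section \ref{maps} and, independently, for stable pairs in Section \ref{pairs}.

\subsection*{Notation}
We work over $\C$. Universal nonzero constants, such as signs and powers of $2\pi i$, play no role and are ignored in traces and Chern classes.
\medskip

\begin{tabular}{ll}
$Y$ & either $S$ or $\Xb$ \\
$q,\ \iota$ & projection $Y\to S$ and zero section $S\to Y$ (identities if $Y=S$) \\
$V$ & $H^0(K_S)$, identified with $H^0(\Omega^2_Y)$ by $q^*$; these forms are closed \\
$\LL_M$ & cotangent complex of $M$, truncated to degrees $\ge-1$ \\
$\Mb_{g,n}(Y,\iota_*\beta)$ & stack of $n$-pointed genus $g$ stable maps \\
$P_n(Y,\iota_*\beta)$ & scheme of stable pairs $(F,s)$ with $\chi(F)=n$ \\
$\xi\ip\theta$ & contraction of a vector field with a form, also on cohomology
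\end{tabular}

\section{Reduced obstruction theories}

\subsection{Removing a trivial factor}\label{crit}
Let $\phi\colon E\udot\to\LL_M$ be a perfect obstruction theory on a Deligne-Mumford stack of finite type \cite{BF}. That is, $E\udot$ is perfect of amplitude $[-1,0]$, $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective. A semi-regularity map $h^1((E\udot)^\vee)\to V^*\otimes\O_M$ dualises to $\sigma\colon V\otimes\O_M[1]\to E\udot$, and we put
$$
E\udot_{red}:=\Cone(\sigma).
$$
Each $\theta\in V$ gives a section $\sigma(\theta)$ of $h^{-1}(E\udot)$, and so a section
$$
w_\theta:=\phi(\sigma(\theta))\in\Gamma(h^{-1}(\LL_M)).
$$
The next lemma is formal; compare \cite[Section 2]{Sch}.

\begin{lemma}\label{formal}
Suppose that
\begin{enumerate}
\item[(a)] $\sigma\colon V\to h^{-1}(E\udot|_m)$ is injective for each closed point $m\in M$, and
\item[(b)] $w_\theta=0$ for each $\theta\in V$.
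\end{enumerate}
Then $\phi$ factors uniquely through $E\udot_{red}$, and $E\udot_{red}\to\LL_M$ is a perfect obstruction theory of virtual dimension $\rk E\udot+h^{0,2}(S)$.
\end{lemma}

\begin{proof}
As $\LL_M$ lies in degrees $\ge-1$, we have
$$
\Hom(\O_M[1],\LL_M)=\Gamma(h^{-1}(\LL_M)),\qquad\Hom(\O_M[2],\LL_M)=0.
$$
The first equality and (b) give the factorisation, and the second gives its uniqueness. Since $h^0(E\udot)=h^0(E\udot_{red})$, the conditions on $h^0$ and $h^{-1}$ are inherited from $\phi$. Finally, wherever $E\udot$ is written as a complex of bundles $\{E^{-1}\to E^0\}$, (a) makes $V\otimes\O_M$ a subbundle of $E^{-1}$, and $E\udot_{red}=\{E^{-1}/(V\otimes\O_M)\to E^0\}$.
\end{proof}

Conditions \eqref{c1} and \eqref{c2} will be needed only for (a). For $\xi\in H^1(T_S)$, contracting the identity $\beta\wedge\theta=0$ with $\xi$ gives $\int_S(\xi\ip\beta)\wedge\theta=\pm\int_\beta\xi\ip\theta$. So by Serre duality, Condition \eqref{c2} says that
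\begin{equation}\label{dual}
\text{for each }0\ne\theta\in V\text{ there is }\xi\in H^1(T_S)\text{ with }\int_\beta\xi\ip\theta\ne0.
\end{equation}

\subsection{Stable maps}\label{maps}
Let $M=\Mb_{g,n}(Y,\iota_*\beta)$, with universal curve $\pi\colon\mathcal C\to M$, marked points $x_i$, relative dualising sheaf $\omega$ and universal map $f\colon\mathcal C\to Y$. Let $\MM$ be the smooth stack of $n$-pointed prestable curves. The derivative of $f$ along the base is a map
\begin{equation}\label{deriv}
f^*\Omega_Y\To\pi^*\LL_{M/\MM}.
\end{equation}
Duality for $\pi$ turns it into the relative obstruction theory $R\pi_*(f^*\Omega_Y\otimes\omega)[1]\to\LL_{M/\MM}$ of \cite{Beh}, \cite[Section 6]{BF}. The absolute theory
$$
\phi\colon E\udot=R\pi_*\Big(\big\{f^*\Omega_Y\to\Omega_{\mathcal C/M}({\textstyle\sum}x_i)\big\}\otimes\omega\Big)[1]\To\LL_M,
$$
with $f^*\Omega_Y$ in degree $0$, maps to the relative one by the obvious projections. The rank of $E\udot$ is $g-1+\int_\beta c_1(S)+n$ if $Y=S$, and $n$ if $Y=\Xb$.

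Write $df$ for the derivative along the fibres of $\pi$. The dual semi-regularity map of \cite[Section 2.2]{KT} is\footnote{This section has zero image in $\Omega_{\mathcal C/M}\otimes\omega$, so it does lie in $h^{-1}(E\udot)$. At smooth points this is skew-symmetry. At a node $xy=t$ the image is a multiple of $y\,dx+x\,dy=0$.}
$$
\sigma(\theta)=\theta(\,\cdot\,,df)\in\Gamma(f^*\Omega_Y\otimes\omega).
$$

\begin{theorem}\label{GW}
Under Condition \eqref{c2}, $\phi$ factors uniquely through a perfect obstruction theory $E\udot_{red}\to\LL_M$. Its virtual dimension is $g-1+\int_\beta c_1(S)+n+h^{0,2}(S)$ if $Y=S$, and $n+h^{0,2}(S)$ if $Y=\Xb$.
\end{theorem}

\begin{proof}
We check the conditions of Lemma \ref{formal}.

(a) At a point $f\colon C\to Y$, put $\bar f=q\circ f$. Then $\sigma(\theta)$ is the section $\theta(\,\cdot\,,d\bar f)$ of the subbundle $\bar f^*\Omega_S\otimes\omega_C\subset f^*\Omega_Y\otimes\omega_C$. Its Serre pairing with $\bar f^*\xi\in H^1(\bar f^*T_S)$ is $\int_\beta\xi\ip\theta$. So by \eqref{dual} it is nonzero when $\theta\ne0$.

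(b) We write out $w_\theta$ in a chart. Take a smooth affine chart $B\to\MM$ over which the universal curve is projective, and an affine open set $T\subset M\times_\MM B$. Such $T$ form a smooth cover of $M$. Embed $T$ over $B$ as a closed subscheme of $Z=B\times\mathbb A^N$, with ideal $I$. The universal curve over $T$ extends to $Z$, by pullback from $B$. Since $\MM$ is smooth and $\LL_{T/B}=\{I/I^2\to\Omega_{Z/B}|_T\}$, we have
$$
h^{-1}(\LL_M)|_T\ \subset\ h^{-1}(\LL_{T/B})\ \subset\ I/I^2.
$$

Locally on the curve, $f$ extends from $\O_Z/I$ to $\O_Z/I^2$, because $Y$ is smooth. The differences of these extensions form a \v Cech cocycle, whose class is the usual obstruction
$$
o(f)\in H^1(f^*T_Y\otimes I/I^2).
$$
The map \eqref{deriv} is given locally by the derivative of such an extension, and the difference of two extensions is the homotopy between their derivatives. So \eqref{deriv}, followed by the projection $\LL_{T/B}\to I/I^2[1]$, is $o(f)$. Writing $\int$ for the trace map of duality, we get
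\begin{equation}\label{w}
w_\theta|_T=\int\theta(o(f),df)\ \in\ I/I^2.
\end{equation}

By Krull's intersection theorem it is enough to show that \eqref{w} vanishes after base change to $R=\O_Z/\m^k$, for each $k$ and each maximal ideal $\m\supset I$. Over this point, the $j$th node of the curve has an \'etale local equation $xy=t_j$. Since $Z\to\MM$ is smooth, the $t_j$ are part of a system of local coordinates on $Z$ \cite[Section 1]{DM}. So Lemma \ref{residue} below finishes the proof.
\end{proof}

\begin{lemma}\label{residue}
Let $R=\C[t_1,\ldots,t_r]/(t_1,\ldots,t_r)^k$, and let $C$ be a prestable curve over $R$ whose $j$th node has \'etale local equation $xy=t_j$. Let $I\subsetneq R$ be an ideal, $f\colon C\otimes_RR/I\to Y$ a morphism and $\theta$ a closed $2$-form on $Y$. Then
$$
\int\theta(o(f),df)=0\quad\text{in }I/I^2.
$$
\end{lemma}

\begin{proof}
Choose finitely many smooth points $p_i$ of the closed fibre, at least one on each component. Their complement $U\subset C$ is affine. Let $U'\subset C$ be an affine open set containing all the $p_i$. On \v Cech cocycles for this cover, $\int$ is $\sum_i\Res_{p_i}$. In particular we have the residue theorem\footnote{These standard facts follow from the case of smooth curves over $\C$. Extend the $p_i$ to sections. For $l>0$ the sheaf $\omega_{C/R}(l\sum p_i)$ has no $H^1$, so its sections are spanned over $R$ by forms pulled back from a versal family of pointed curves. That family has smooth base and smooth general fibre, which gives \eqref{resthm}. Hence $\sum\Res_{p_i}$ defines a surjection from $H^1(\omega_{C/R})\cong R$ to $R$. So it agrees with $\int$ up to a unit, which is all we use.}
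\begin{equation}\label{resthm}
\sum_i\Res_{p_i}\eta=0\qquad\text{for all }\eta\in\Gamma(U,\omega_{C/R}).
\end{equation}
As $Y$ is smooth, $f$ extends over all of $R$ on each affine piece, giving $F\colon U\to Y$ and $G\colon U'\to Y$. The class $o(f)$ is represented by $F-G$ modulo $I^2$.

Since $\theta$ is closed, it has a holomorphic primitive $\alpha_i$ on a coordinate ball about $f(p_i)$. A local coordinate $z$ identifies an analytic neighbourhood of $p_i$ in $C$ with $\Delta\times\Spec R$, where the disc $\Delta$ is small enough to map into this ball. Then $F$ and $G$ are vectors of $R$-valued holomorphic functions of $z$, defined on $\Delta\setminus0$ and $\Delta$ respectively. Set
$$
W:=\sum_i\Res_{p_i}F^*\alpha_i\ \in\ R,
$$
where $\Res=\frac1{2\pi\sqrt{-1}}\oint$ and forms are taken relative to $R$.

Write $\alpha_i=\sum a_j\,dy_j$, let $\gamma$ be $F$ or $G$, and let $\delta$ be any vector of $R$-valued holomorphic functions on $\Delta\setminus0$. Integrating by parts, the term linear in $\delta$ in the Taylor expansion of $\Res\,(\gamma+\delta)^*\alpha_i$ is
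\begin{equation}\label{var}
\begin{split}
&\Res\Big(\sum_{j,l}\partial_la_j(\gamma)\,\delta_l\,\gamma_j'+\sum_la_l(\gamma)\,\delta_l'\Big)dz \\
&\qquad=\ \Res\sum_{j,l}(\partial_la_j-\partial_ja_l)(\gamma)\,\delta_l\,\gamma_j'\,dz\ =\ \Res\theta(\delta,d\gamma).
\end{split}
\end{equation}
We use this formula twice.

First take $\gamma=G$ and $\delta=F-G$, which has values in $I$. The form $G^*\alpha_i$ is holomorphic on $\Delta$ and so has no residue. Therefore
\begin{equation}\label{first}
W\ \equiv\ \sum_i\Res_{p_i}\theta(F-G,df)\ =\ \int\theta(o(f),df)\pmod{I^2}.
\end{equation}
In particular $W\in I$, so $W$ has no constant term.

Next take $\gamma=F$ and $\delta=\varepsilon F$, where $\varepsilon=\sum t_j\,\partial/\partial t_j$ is the Euler derivation of $R$. By the chain rule and \eqref{var},
\begin{equation}\label{second}
\varepsilon W=\sum_i\Res_{p_i}\theta(\varepsilon F,dF).
\end{equation}
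Now $\varepsilon$ lifts \'etale locally to a derivation of $\O_U$. This is clear at smooth points, and at the node $xy=t_j$ we can use $\varepsilon+x\,\partial/\partial x$. The lifts form a torsor under the coherent sheaf of $R$-linear derivations, and $U$ is affine, so there is a global lift $D$. Let $\eta\in\Gamma(U,\omega_{C/R})$ be the image of the relative 1-form $\theta(DF,dF)$. On the punctured disc at $p_i$ we have $D=\varepsilon+h\,\partial/\partial z$ for some function $h$, so by skew-symmetry
$$
\eta=\theta(\varepsilon F+hF',F')\,dz=\theta(\varepsilon F,dF).
$$
Thus \eqref{resthm} and \eqref{second} give $\varepsilon W=0$. Since $\varepsilon$ multiplies each monomial by its degree, $W=0$. Now apply \eqref{first}.
\end{proof}

\begin{remark}
No hypothesis on $\beta$ was used for (b). Also $\theta(\,\cdot\,,d\bar f)=0$ exactly when $\theta\in H^0(K_S)$ vanishes along each curve in $\bar f(C)$. So for $\beta\ne0$, Theorem \ref{GW} holds as soon as no effective divisor in class $\beta$ is supported inside a canonical divisor. This strengthening also follows from \cite{Pri}.
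\end{remark}

\subsection{Stable pairs}\label{pairs}
Let $T\subset\mathbb A^N$ be a closed subscheme with ideal $I$. Put $J=I/I^2$, and let $T'$ be the thickening of $T$ defined by $I^2$. A perfect complex $G$ on $Y\times T$ has an Atiyah class $G\to G\otimes(\Omega_Y\oplus\LL_T)[1]$. Its first component, and its second component followed by $\LL_T\to J[1]$, are classes
$$
A(G)\in\Ext^1(G,G\otimes\Omega_Y),\qquad o(G)\in\Ext^2(G,G\otimes J).
$$
We use three standard properties; see \cite[Chapters IV, V]{Ill} and \cite{HT, Kuh}.
\begin{enumerate}
\item[(A1)] $o(G)=0$ if $G$ extends to a perfect complex on $Y\times T'$.
\item[(A2)] $A$ and $o$ commute with pullback and obey the Leibniz rule for tensor products, and $\tr o(G)=o(\det G)$.
\item[(A3)] $G\mapsto\tr(A(G)\circ o(G))$ is a homomorphism on the Grothendieck group $K^0(Y\times T)$ of vector bundles.\footnote{This is one component of the additivity of $ch_2$. The Atiyah class respects filtrations, such as that of a complex of bundles by its terms, and the trace of a filtered morphism is the sum of its traces on the graded pieces \cite[V.3.7]{Ill}.}
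\end{enumerate}

Now let $M=P_n(Y,\iota_*\beta)$, with projection $\pi\colon Y\times M\to M$ and universal complex $\II\udot=\{\O\to\FF\}$. We recall the unreduced theories, and the semi-regularity maps of \cite[Section 2.3 and Proposition 3.4]{KT}.

For $Y=\Xb$ we have $E\udot=(R\pi_*R\mathcal Hom(\II\udot,\II\udot)_0[1])^\vee$, of rank $0$. The map $\phi$ is the trace-free part of the $\LL_M$-component of the Atiyah class of $\II\udot$ \cite[Theorem 2.14]{PT}, \cite[Section 4]{HT}. The semi-regularity map is, fibrewise,
\begin{equation}\label{srX}
\Ext^2(I\udot,I\udot)_0\To H^3(\Omega_{\Xb})=V^*,\qquad e\mapsto\tr(A(I\udot)\circ e).
\end{equation}

For $Y=S$ we have $E\udot=(R\pi_*R\mathcal Hom(\II\udot,\FF))^\vee$, of rank $\chi(F)-\chi(F,F)=n+\beta^2$. The map $\phi$ is given by Illusie's class $\II\udot\to\FF\otimes\LL_M$ \cite[Chapter IV]{Ill}, \cite[Sections 12.3--12.5]{JS}. Its composition with $\FF[-1]\to\II\udot$ is the $\LL_M$-component of the Atiyah class of $\FF$.\footnote{Illusie's class $\Cone(s)\to\FF\otimes\LL_M[1]$ is defined for any map $s$ to $\FF$ from a sheaf pulled back from $S$. It is functorial in $s$, and for $0\to\FF$ it is the Atiyah class. Note also that $E\udot$ has amplitude $[-1,0]$, because $\Hom(F,F)\to H^0(F)$ is injective and $H^2(F)=0$.} The semi-regularity map is
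\begin{equation}\label{srS}
\Ext^1(I\udot,F)\To\Ext^2(F,F)\stackrel{\tr}\To H^2(\O_S)=V^*.
\end{equation}

\begin{theorem}\label{PT}
Assume Condition \eqref{c1} if $Y=S$, and Condition \eqref{c2} if $Y=\Xb$. Then $\phi$ factors uniquely through a perfect obstruction theory $E\udot_{red}\to\LL_M$. Its virtual dimension is $\beta^2+n+h^{0,2}(S)$ if $Y=S$, and $h^{0,2}(S)$ if $Y=\Xb$.
\end{theorem}

\begin{proof}
Again we use Lemma \ref{formal}.

(a) We must show that \eqref{srS} and \eqref{srX} are onto at each point $(F,s)$.

The first arrow of \eqref{srS} is onto because $H^2(F)=0$. The second is Serre dual to $\theta\mapsto\theta\cdot\mathrm{id}_F$. The image of $s$ is $\O_C$ for a divisor $C$ in class $\beta$. So if $\theta\cdot\mathrm{id}_F=0$ then $\theta$ lies in $H^0(K_S(-C))=H^2(\O_S(C))^*$, which is zero by \eqref{c1}.

For \eqref{srX}, let $\theta\ne0$ and choose $\xi$ as in \eqref{dual}. Local vector fields on $S$ act on $K_S$ by Lie derivative and so lift canonically to $\Xb$. Hence $\xi$ lifts to $\tilde\xi\in H^1(T_{\Xb})$. The class $e=\tilde\xi\ip A(I\udot)$ is trace-free since $c_1(I\udot)=0$. As contraction is a derivation and the trace is cyclic,
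$$
\tr(A(I\udot)\circ e)=\tilde\xi\ip\tfrac12\tr\big(A(I\udot)^2\big)=\tilde\xi\ip ch_2(I\udot)=-\tilde\xi\ip\iota_*\beta.
$$
The class $q^*\theta\wedge\iota_*\beta$ has type $(4,2)$ and so vanishes. Contracting it with $\tilde\xi$ shows that $\tilde\xi\ip\iota_*\beta$ pairs with $q^*\theta$ to give $\pm\int_\beta\xi\ip\theta\ne0$. So no nonzero $\theta$ annihilates the image of \eqref{srX}.

(b) Let $T\subset M$ be an affine open set, embedded in $\mathbb A^N$, so that $h^{-1}(\LL_T)\subset J$. By the descriptions of $\phi$ above, the element $\theta\mapsto w_\theta|_T$ of $V^*\otimes J$ is
$$
\tr o(\FF)\quad\text{if }Y=S,\qquad\quad\tr\big(A(\II\udot)\circ o(\II\udot)_0\big)\quad\text{if }Y=\Xb.
$$
Part (i) of Lemma \ref{traces} below shows that the first vanishes, and that $o(\II\udot)$ equals its trace-free part $o(\II\udot)_0$. Part (ii) then shows that the second vanishes.
\end{proof}

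\begin{lemma}\label{traces}
Let $G$ be a perfect complex on $Y\times T$. Then
\begin{enumerate}
\item[(i)] $\tr o(G)=0$ in $H^2(\O_Y)\otimes J$, and
\item[(ii)] if $Y=\Xb$, then $\tr(A(G)\circ o(G))=0$ in $H^3(\Omega_{\Xb})\otimes J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The line bundle $\det G$ is the pullback of a Poincar\'e bundle by a map $T\to\Pic(Y)$, twisted by a line bundle from $T$. The map and the twist both extend to $T'$, since $T$ is affine and $\Pic(Y)$ is smooth. So $\tr o(G)=o(\det G)=0$ by (A1) and (A2).

(ii) By the projective bundle theorem \cite[VI.1.1]{SGA6}, $K^0(\Xb\times T)$ is generated by the bundles $q^*H\otimes L$, where $H$ is a vector bundle on $S\times T$ and $L$ is $\O_{\Xb}$ or $\O_{\Xb}(1)$. By (A3) we may assume that $G$ is one of these. Since $o(L)=0$, (A2) gives $A(G)=q^*A(H)+c_1(L)\cdot\mathrm{id}$ and $o(G)=q^*o(H)$. Therefore
$$
\tr(A(G)\circ o(G))=q^*\tr(A(H)\circ o(H))+c_1(L)\cup q^*\tr o(H).
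$$
The first term comes from $H^3(S,\Omega_S)\otimes J$, which is zero because $S$ is a surface. The second term vanishes by (i).
\end{proof}

\begin{remark}
On these moduli spaces the virtual cycle is determined by the K-theory class of the obstruction complex \cite{Sie}. Our complexes $E\udot_{red}$ are those of \cite{KT}, so Theorems \ref{GW} and \ref{PT} give the same reduced cycles. The theories for the total space of $K_S$ are obtained by restricting those for $\Xb$ to open subsets.
\end{remark}

\end{document}
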